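\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathfrak A}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\wot}{\widetilde\otimes}
\newcommand{\wT}{\widetilde T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[An elementary proof of a coincidence theorem]{An elementary proof that extendible ideals coincide with their minimal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46G25, 46B22, 46M05, 47H60}
\keywords{Ideals of multilinear operators, minimal kernel, Asplund spaces, tensor norms}

\begin{abstract}
Galicer and Villafa\~ne proved that an extendible, Arens stable ideal of multilinear operators with the Radon-Nikod\'ym property agrees isometrically with its minimal kernel on Asplund spaces. We give a short proof that starts from the definition of an Asplund space and approximates each operator directly by operators of finite type. It uses no measure theory, no biduals and no Lewis-Stegall factorization. It also shows that Arens stability can be dropped from the hypotheses, and that the Radon-Nikod\'ym property is only needed for countable index sets.
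\end{abstract}

\maketitle

\section*{Introduction}

Let $\U$ be an ideal of $n$-linear operators with associated tensor norm $\alpha$. Its minimal kernel $\U^{min}$ is the part of $\U$ that can be reached from tensors, through the canonical mapping
\[
\varrho:(E_1'\wot\cdots\wot E_n'\wot F,\alpha)\longrightarrow \U(E_1,\dots,E_n;F).
\]
When $\varrho$ is a metric surjection, $\U$ and $\U^{min}$ agree isometrically, and questions about separability or bases in the ideal become questions about a tensor product.

For maximal ideals of linear operators, a theorem of this kind goes back to Lewis \cite{Lew77} (see \cite[33.3]{DefFlo93}). Integral multilinear operators and polynomials were studied in \cite{Al85,BoRy01,CarDi00}, and Carando and Galicer \cite{CarGal11} extended Lewis' theorem to ideals of scalar multilinear forms. The vector-valued version is the main result of Galicer and Villafa\~ne \cite[Theorem 2.4]{GalVil15}: $\varrho$ is a metric surjection if $E_1,\dots,E_n$ are Asplund spaces and $\U$ is extendible, is $F$-Arens stable and has the $F$-Radon-Nikod\'ym property.

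The proofs in \cite{CarGal11,GalVil15} follow one scheme, and we know of no other proof of the general statement. The dual of an Asplund space $E$ has the Radon-Nikod\'ym property. By the Lewis-Stegall theorem \cite[33.1]{DefFlo93}, the restriction map $\ell_\infty(B_{E'})'\to E'$ then factors through $\ell_1(B_{E'})$. Arens extensions carry this factorization over to the ideal, and the projectivity of $\alpha$ is used in a final diagram chase. The real work lies in the first two steps, which are quoted.

Our proof, given in Section \ref{main}, needs none of these four ingredients. Put $K=B_{E'}$ and extend $T$, in one variable, from $E$ to $\ell_\infty(K)$. The embedding $E\to\ell_\infty(K)$ is induced by the identity function of $K$. If we replace the identity by a function with finitely many values, we get an operator in $\U^{min}$ whose norm is at most that of $T$. The hypothesis on $c_0$ says that the extension of $T$ becomes negligible along every sequence of disjoint subsets of $K$. A compactness argument then approximates the identity outside negligible sets, and the resulting operators converge to $T$. Since no bidual appears, Arens stability plays no role, and Theorem \ref{main theorem} is stated without it.

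Several ideas are borrowed. The extension to $\ell_\infty(K)$, and the replacement of $c_0$ by an Asplund space one variable at a time, come from \cite{CarGal11,GalVil15}. Lemma \ref{fragment} is the classical fragmentability of the dual ball \cite{NamPhe75,Ste75,Nam87}, and we include its usual proof. Lemma \ref{simple} is modelled on the known fact that Radon measures on a norm fragmented weak$^*$ compact set are almost carried by norm compact sets (see \cite{JaNaRo90}). The set function we attach to $T$ is a variant of the semivariation from the theory of strongly bounded operators \cite{Dob71,BroLew74}.

Section \ref{preliminaries} collects the definitions. Section \ref{main} contains the whole proof, and Section \ref{applications} applies the theorem to extendible and to Pietsch integral operators.

\section{Preliminaries}\label{preliminaries}

Banach spaces may be real or complex. We write $E'$ for the dual of $E$ and $B_E$ for its closed unit ball. The space $E$ is \emph{Asplund} if each of its separable subspaces has a separable dual. The symbols $\overset1\twoheadrightarrow$ and $\overset1=$ denote a metric surjection and an equality with equal norms. A function is \emph{simple} if it takes finitely many values; no measurability is required.

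An \emph{ideal of $n$-linear operators} $\U$ assigns to Banach spaces $E_1,\dots,E_n,F$ a Banach space $\U(E_1,\dots,E_n;F)$ of bounded $n$-linear operators. It is stable under composition with bounded linear operators, with
\[
\|S\circ T\circ(u_1,\dots,u_n)\|_\U\le\|S\|\,\|T\|_\U\,\|u_1\|\cdots\|u_n\|,
\]
and the product of $n$ scalars belongs to it with norm one. Consequently $\|T\|\le\|T\|_\U$, and $\varphi_1(\cdot)\cdots\varphi_n(\cdot)\,y$ has $\U$-norm $\|\varphi_1\|\cdots\|\varphi_n\|\,\|y\|$ for $\varphi_j\in E_j'$ and $y\in F$. Finite sums of such operators are said to be of \emph{finite type}. The ideal is \emph{extendible} if each $T\in\U(E_1,\dots,E_n;F)$ extends, with the same $\U$-norm, to any product of superspaces of $E_1,\dots,E_n$.

We write $\U\sim\alpha$ if $\alpha$ is the finitely generated tensor norm of order $n+1$ such that $\U(M_1,\dots,M_n;N)\overset1=(M_1'\otimes\dots\otimes M_n'\otimes N,\alpha)$ for all finite dimensional spaces. The \emph{minimal kernel} $\U^{min}$ consists of the compositions $S\circ T\circ(u_1,\dots,u_n)$ with $T\in\U$ and $S,u_1,\dots,u_n$ approximable. Its norm $\|\cdot\|_{min}$ is the infimum of $\|S\|\,\|T\|_\U\,\|u_1\|\cdots\|u_n\|$ over such factorizations. The mapping $\varrho$ is given by the following general result, valid for all ideals and all Banach spaces (Floret \cite[Theorem 4.2]{Flo01}; we use the multilinear form recorded in \cite[Section 1]{GalVil15}).

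\begin{theorem}\label{representation}
If $\U\sim\alpha$, the rule $\varphi_1\otimes\dots\otimes\varphi_n\otimes y\mapsto\varphi_1(\cdot)\cdots\varphi_n(\cdot)\,y$ defines a metric surjection
\[
\varrho:(E_1'\wot\cdots\wot E_n'\wot F,\alpha)\overset1\twoheadrightarrow\U^{min}(E_1,\dots,E_n;F).
\]
\end{theorem}

Thus $\varrho$ is a metric surjection onto $\U(E_1,\dots,E_n;F)$ exactly when this space agrees isometrically with $\U^{min}(E_1,\dots,E_n;F)$. We use only two properties of the minimal kernel:
\begin{itemize}
\item[(M1)] $\U^{min}(E_1,\dots,E_n;F)$ is a Banach space in which the finite type operators are dense, and $\|T\|_\U\le\|T\|_{min}$.
\item[(M2)] $\|T\circ(u_1,\dots,u_n)\|_{min}\le\|T\|_{min}\|u_1\|\cdots\|u_n\|$ for $T\in\U^{min}$ and bounded linear operators $u_j$.
\end{itemize}
Both are evident for the range of $\varrho$ with its quotient norm. So the proof can also be read with that range in place of $\U^{min}$, and then all that is needed from Theorem \ref{representation} is that $\varrho$ is a contraction into $\U^{min}$.

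Following \cite[Definition 2.1]{GalVil15}, $\U$ has the \emph{$F$-Radon-Nikod\'ym property} ($F$-RNp) if $\varrho$ is a metric surjection onto $\U(c_0(J_1),\dots,c_0(J_n);F)$ for all index sets $J_1,\dots,J_n$.

\section{Coincidence on Asplund spaces}\label{main}

The following statement contains \cite[Theorem 2.4]{GalVil15}, where it is also assumed that $\U$ is $F$-Arens stable.

\begin{theorem}\label{main theorem}
Let $\U\sim\alpha$ be an extendible ideal and let $F$ be a Banach space. Suppose that $\U$ has the $F$-RNp, or merely that
\begin{equation}\label{hypothesis}
(\ell_1\wot\cdots\wot\ell_1\wot F,\alpha)\overset1\twoheadrightarrow\U(c_0,\dots,c_0;F).
\end{equation}
Then, for all Asplund spaces $E_1,\dots,E_n$,
\[
(E_1'\wot\cdots\wot E_n'\wot F,\alpha)\overset1\twoheadrightarrow\U(E_1,\dots,E_n;F),
\]
and hence $\U^{min}(E_1,\dots,E_n;F)\overset1=\U(E_1,\dots,E_n;F)$.
\end{theorem}

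We prepare the proof with two lemmas in which ideals do not appear. In both, $E$ is an Asplund space and $K$ is the ball $B_{E'}$ with its compact weak$^*$ topology. Topological terms refer to this topology, while diameters are measured in the norm. The first lemma is well known.

\begin{lemma}\label{fragment}
For every $\eps>0$, each nonempty closed set $A\subset K$ has a nonempty relatively open subset of diameter less than $\eps$.
\end{lemma}

\begin{proof}
Suppose not. Then for each nonempty relatively open $O\subset A$ there are $x\in B_E$ and nonempty relatively open sets $O_0,O_1\subset O$ such that $|t(x)-t'(x)|>\eps/2$ for all $t\in O_0$ and $t'\in O_1$. Iterating from $O=A$, we get sets $O_\sigma$ and vectors $x_\sigma$ indexed by the finite sequences $\sigma$ of zeros and ones. For each $b\in\{0,1\}^\N$, compactness gives a point $t_b\in\bigcap_m\overline{O_{b|m}}$. If $b\neq b'$ and $\sigma$ is their longest common initial segment, then $|t_b(x_\sigma)-t_{b'}(x_\sigma)|\ge\eps/2$. So the closed span of the countably many $x_\sigma$ has a nonseparable dual, a contradiction.
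\end{proof}

An \emph{exhaustive submeasure} on $K$ is a monotone, finitely subadditive function $s:2^K\to[0,\infty)$ such that $s(A_m)\to0$ whenever the sets $A_m$ are pairwise disjoint. In particular, $s(\emptyset)=0$. The second lemma approximates the identity of $K$ by simple functions, outside sets that are small for $s$.

\begin{lemma}\label{simple}
Let $s$ be an exhaustive submeasure on $K$ and let $\eps>0$. There is a simple function $f:K\to K$ such that, for every finite $G\subset B_E$, the set
\[
D(f,G)=\{t\in K:\ |f(t)(x)-t(x)|\ge\eps\ \text{ for some }x\in G\}
\]
satisfies $s(D(f,G))\le\eps$.
\end{lemma}

\begin{proof}
Call $A\subset K$ \emph{good} if for each $\delta>0$ there is a simple $f:K\to K$ with $s(A\cap D(f,G))\le\delta$ for all finite $G\subset B_E$. This condition involves only the values of $f$ on $A$. Subsets of good sets are good, and so are finite unions of good sets, by pasting the functions. Let $U$ be the union of all good open sets. Every compact subset of $U$ lies in a good open set, so it suffices to prove that $U=K$.

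Otherwise, Lemma \ref{fragment} applied to $K\setminus U$ gives a point $t_0\notin U$ and a closed neighbourhood $V$ of $t_0$ in $K$ such that
\begin{equation}\label{near}
\|t-t_0\|<\eps\quad\text{for all }t\in V\setminus U.
\end{equation}
We show that $V$ is good. Its interior is then contained in $U$, which contradicts $t_0\notin U$.

Let $\delta>0$. There is a compact set $C\subset U$ such that $s(C')\le\delta$ for every compact $C'\subset U\setminus C$. Indeed, if there were none, we could choose successively disjoint compact sets $C_1,C_2,\ldots\subset U$ with $s(C_m)>\delta$. Take a good open set $W\supset C$ and a simple $f:K\to K$ with $s(W\cap D(f,G))\le\delta$ for all $G$. We may assume that $f=t_0$ outside $W$. For each $G$, the set
\[
(V\setminus W)\cap D(f,G)=\bigcup_{x\in G}\{t\in V\setminus W:\ |t_0(x)-t(x)|\ge\eps\}
\]
is compact and misses $C$, and by \eqref{near} it lies in $U$. Its submeasure is therefore at most $\delta$, and so $s(V\cap D(f,G))\le2\delta$.
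\end{proof}

We now pass from $c_0$ to an Asplund space in a single variable. Fix $k$, the range $F$, and arbitrary Banach spaces in all the variables except the $k$-th. Write $\U(X)$ and $\U^{min}(X)$ for the spaces obtained by placing $X$ in the $k$-th variable. For $S\in\U(X)$ we use the notation of linear operators. Thus $Su$ is the composition with $u:Y\to X$ in that variable, and $Sx$ is the $(n-1)$-linear operator obtained by fixing that variable at $x$ (a vector of $F$ if $n=1$). Note that $\|Sx\|\le\|S\|_\U\|x\|$.

\begin{proposition}\label{one variable}
If $\U$ is extendible and $\U^{min}(c_0)\overset1=\U(c_0)$, then $\U^{min}(E)\overset1=\U(E)$ for every Asplund space $E$.
\end{proposition}

\begin{proof}
Let $T\in\U(E)$ with $\|T\|_\U=1$. By (M1), it is enough to show that $T\in\U^{min}(E)$ and $\|T\|_{min}\le1$. Put $K=B_{E'}$ and embed $E$ isometrically in $\ell_\infty(K)$ by $\hat x(t)=t(x)$. Let $\wT\in\U(\ell_\infty(K))$ be an extension of $T$ of norm one. For $A\subset K$, regard $\ell_\infty(A)$ as the space of bounded functions on $K$ that vanish outside $A$, and define
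\[
s(A)=\sup\big\{\|\wT v\|_\U:\ v:c_0\to\ell_\infty(A)\text{ linear},\ \|v\|\le1\big\}\le1.
\]

\emph{Step 1: $s$ is an exhaustive submeasure.} It is clearly monotone. It is subadditive because $v=1_Av+1_{B\setminus A}v$ when $v$ maps into $\ell_\infty(A\cup B)$. Let the sets $A_m$ be pairwise disjoint, and choose contractions $v_m:c_0\to\ell_\infty(A_m)$ with $s(A_m)\le2\|\wT v_m\|_\U$. Identify $c_0$ with the $c_0$-sum of countably many copies of itself, and let $i_m$ be the inclusion of the $m$-th copy. By disjointness, $v((a_m)_m)=\sum_mv_ma_m$ defines a contraction $v:c_0\to\ell_\infty(K)$ with $vi_m=v_m$.

Every $\varphi\in c_0'=\ell_1$ satisfies $\|\varphi i_m\|\to0$. Hence $\|Si_m\|_\U\to0$ for every $S\in\U(c_0)$ of finite type. These operators are dense in $\U^{min}(c_0)\overset1=\U(c_0)$, so the same holds for $S=\wT v$. Thus $s(A_m)\to0$.

\emph{Step 2: two estimates.} A simple function $f:K\to E'$ defines an operator $u_f:E\to\ell_\infty(K)$ by $(u_fx)(t)=f(t)(x)$, and $u_f$ depends linearly on $f$. Suppose that $f$ vanishes outside $A$. Write $f=\sum_{j=1}^N1_{A_j}x_j'$ with disjoint nonempty sets $A_j\subset A$. Then $u_f=vu$, where
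\[
ux=(x_1'(x),\dots,x_N'(x),0,0,\dots)\in c_0,\qquad va=\sum_{j=1}^Na_j1_{A_j}\in\ell_\infty(A).
\]
Here $\|u\|=\|f\|_\infty$ and $\|v\|\le1$, and the hypothesis on $c_0$ gives $\|\wT v\|_{min}=\|\wT v\|_\U\le s(A)$. By (M2), $\wT u_f\in\U^{min}(E)$ and
\begin{equation}\label{vector estimate}
\|\wT u_f\|_{min}\le s(A)\,\|f\|_\infty.
\end{equation}
Applying the definition of $s$ to the operator $a\mapsto a_1h$, we also get
\begin{equation}\label{scalar estimate}
\|\wT h\|\le s(A)\,\|h\|_\infty\quad\text{for }h\in\ell_\infty(A).
\end{equation}

\emph{Step 3: approximation of $T$.} Let $f_m$ be given by Lemma \ref{simple} for $\eps=1/m$, and let $D_m(G)$ be the corresponding sets, so that $s(D_m(G))\le1/m$. Put $T_m=\wT u_{f_m}$. By \eqref{vector estimate}, $\|T_m\|_{min}\le1$.

For $l\ge m$, let $g=f_m-f_l$ and $A=\{t\in K:\|g(t)\|>2/m\}$. Since $g$ is simple, there is a finite $G\subset B_E$ such that for each $t\in A$ some $x\in G$ satisfies $|g(t)(x)|>2/m$. By the triangle inequality, $A\subset D_m(G)\cup D_l(G)$, so $s(A)\le2/m$. Applying \eqref{vector estimate} to $1_Ag$ and to $1_{K\setminus A}g$, we obtain
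\[
\|T_m-T_l\|_{min}\le 2s(A)+\frac2m\le\frac6m.
\]
Therefore $(T_m)$ converges in $\U^{min}(E)$ to an operator of norm at most one.

It remains to identify the limit. For $x\in B_E$, the function $h=u_{f_m}x-\hat x$ is bounded by $2$ on $K$, and by $1/m$ outside $D_m(\{x\})$. Splitting $h$ along this set and using \eqref{scalar estimate}, we get $\|T_mx-Tx\|=\|\wT h\|\le3/m$. So the limit is $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By \eqref{hypothesis}, $\U$ and $\U^{min}$ agree isometrically on the tuple $(c_0,\dots,c_0;F)$. For $k=1,\dots,n$ in turn, Proposition \ref{one variable} passes this equality from $(E_1,\dots,E_{k-1},c_0,c_0,\dots,c_0;F)$ to $(E_1,\dots,E_{k-1},E_k,c_0,\dots,c_0;F)$. After $n$ steps it holds on $(E_1,\dots,E_n;F)$. This means that $\varrho$ is a metric surjection onto $\U(E_1,\dots,E_n;F)$.
\end{proof}

\begin{remark}\label{almost}
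\upshape After rescaling, the proof of Proposition \ref{one variable} gives $\|T\|_{min}\le\|\wT\|_\U$ for any extension $\wT\in\U(\ell_\infty(K))$ of $T$. So the theorem remains true if we only assume that there are such extensions with norm arbitrarily close to $\|T\|_\U$.
\end{remark}

\section{Applications and examples}\label{applications}

To apply Theorem \ref{main theorem} one has to check only the extension property and the equality on $c_0$. For instance, the Pietsch integral operators satisfy both conditions for every $F$ \cite[Proposition 3.6]{GalVil15}, and their minimal kernel is the ideal of nuclear operators. As in \cite{GalVil15}, this recovers Alencar's theorem \cite{Al85} that the two classes agree isometrically on Asplund spaces.

Consider next the ideal $\E$ of the operators that have a bounded $n$-linear extension to every product of superspaces. The norm $\|T\|_\E$ is the infimum of the constants $c$ for which such extensions can always be found with uniform norm at most $c$. In \cite{GalVil15} the Arens stability of $\E$ is verified for dual range spaces. Accordingly, the result below appears there when $F$ is a dual, and otherwise under additional assumptions on $E_1,\dots,E_n$ and $F''$ \cite[Corollaries 3.2 and 3.3]{GalVil15}. With our proof there is no need to separate these cases.

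\begin{corollary}
If $E_1,\dots,E_n$ are Asplund spaces and $F$ contains no copy of $c_0$, then $\E^{min}(E_1,\dots,E_n;F)\overset1=\E(E_1,\dots,E_n;F)$.
\end{corollary}

\begin{proof}
Spaces of the form $\ell_\infty(\Gamma)$ are $1$-injective, so on products of them the $\E$-norm is the uniform norm. Extending an operator of $\E$ to such a product, and restricting it again in all variables but one, gives the extensions required in Remark \ref{almost}.

To check \eqref{hypothesis}, let $T\in\E(c_0,\dots,c_0;F)$. Since $F$ contains no copy of $c_0$, every bounded $n$-linear operator from $c_0\times\dots\times c_0$ to $F$ is a uniform limit of finite type operators \cite[Proposition 2.3]{GalVil15}. Hence $T_N=T\circ(P_N,\dots,P_N)$ converges uniformly to $T$, where $P_N$ is the projection onto the first $N$ coordinates. An operator $R$ that depends only on these coordinates factors through $\ell_\infty^N\times\dots\times\ell_\infty^N$ and a finite dimensional subspace of $F$, so $\|R\|_{min}\le\|R\|$. It follows that $(T_N)$ is Cauchy in $\E^{min}$. Therefore $T\in\E^{min}$ and $\|T\|_{min}\le\|T\|\le\|T\|_\E$.
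\end{proof}

Finally, the results on monomial bases and on separability in \cite[Theorem 2.10(1) and Proposition 2.11]{GalVil15} use Arens stability only through the coincidence theorem. By Theorem \ref{main theorem}, they also hold without it.

\end{document}
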